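# Consistent deformations of dual linearized gravity: The complete solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all consistent, local, Poincaré-invariant self-interactions of the dual graviton, the gauge field of Young symmetry type $(D-3,1)$, in every dimension $D\ge5$. The number of derivatives is unrestricted, and the result holds to all orders in the deformation parameter. Besides polynomials in the Weyl tensor there is a finite list of vertices, of Lovelock, Chern–Simons and Freedman–Townsend type. None of them is obstructed. Under Poincaré-invariant redefinitions, the gauge algebra is rigid if and only if $D\equiv1,2 \pmod 4$.

## 1 Introduction

Linearized gravity can be described by the Pauli–Fierz field or by its electric-magnetic dual, a tensor of Young symmetry type $(D-3,1)$ [4, 5, 6]. The two descriptions are related by a non-local map, so they need not admit the same local interactions. The interactions of the dual field matter in particular for the $E_{11}$ proposal, where this field appears in $D=11$ [6].

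Bekaert, Boulanger and Henneaux [1] proved that the dual graviton has no deformation with at most two derivatives, and argued that its gauge algebra is rigid at first order. Bekaert, Boulanger and Cnockaert [2] extended the analysis to two-column fields and to vertices with three derivatives (see also [7]). Their theorem does not decide whether higher-derivative vertices can deform the gauge transformations of the dual graviton.

Brandt [3] then constructed cubic vertices with four and five derivatives for $(2,1)$ fields in $D=5$ and $D=7$, and extended several of them to all orders. Some depend explicitly on the coordinates, and all have an abelian gauge algebra. Thus there are exclusions at low derivative order and examples at higher order, but to our knowledge no classification.

This paper gives the classification, for one dual graviton in any dimension $D\ge5$. We assume only locality and Poincaré invariance, both of the deformations and of the redefinitions. The results are the following.

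1. The first-order deformations are the polynomials in the Weyl tensor and its derivatives, together with an explicit finite list (Theorem 4.1.1).
2. We determine which of them deform the gauge algebra and which deform the gauge transformations (Theorems 5.1.1 and 5.2.1).
3. Every linear combination extends to all orders, and every formal deformation is equivalent to one of these extensions (Theorem 6.1).

For $D\equiv0,3\pmod4$ the list contains a vertex that deforms the gauge algebra. In $D=7$ it is cubic and has three derivatives. The rigidity statements of [1, 2] therefore need a qualification, which we explain in Section 7.

We use the cohomological formulation of the deformation problem [8, 9] and total forms, as in [2, 3, 10]. The obstacle to removing the bound on derivatives is that the free theory has infinitely many conserved currents. We control them by a dimension count in momentum space, adapted from the acyclicity lemma of commutative algebra [11].

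## 2 The free theory

### 2.1 Lagrangian, gauge symmetries

We write $h^a=dx^a$ and omit wedge products. For an antisymmetric matrix $A$ we set $(Ah)^a=A^{ab}h_b$. Define

$$\langle A_1,\dots,A_k;v\rangle=\varepsilon_{a_1b_1\dots a_kb_k\,c\,c_1\dots c_{D-2k-1}}A_1^{a_1b_1}\cdots A_k^{a_kb_k}\,v^c\,h^{c_1}\cdots h^{c_{D-2k-1}},$$

$$\sigma_c(A)=\varepsilon_{abc\,c_1\dots c_{D-3}}A^{ab}h^{c_1}\cdots h^{c_{D-3}} .$$

Let $R$ have even degree. Express the Lorentz invariance of $\varepsilon R^kh^{D-2k}$ with parameter $A$, and that of $\varepsilon AR^{k-1}h^{D-2k}$ with parameter $R$. Eliminating the terms in $[A,R]$ gives

$$\langle R^k;Ah\rangle=-k\,\langle A,R^{k-1};Rh\rangle,\qquad\text{hence}\qquad\langle R^k;Rh\rangle=0. \tag{2.1}$$

We use the first-order formulation of the dual graviton [6, 12]. Its fields are a $(D-3)$-form $T_a$ and a one-form $\omega^{ab}=-\omega^{ba}$. With $R=d\omega$, the Lagrangian is

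$$L_0=\tfrac12\langle\omega;\omega h\rangle+(Rh)^aT_a . \tag{2.2}$$

The gauge symmetries are $\delta\omega=d\lambda$ and $\delta T_a=d\xi_a+\sigma_a(\lambda)$. The field equations are

$$dT_a=\sigma_a(\omega),\qquad Rh=0 . \tag{2.3}$$

The first equation determines $\omega$ algebraically. The parameter $\lambda$ shifts away the totally antisymmetric part of $T$. Eliminating both gives the $(D-3,1)$ action, which for $D=5$ is that of [1]. Such eliminations change neither the local BRST cohomology nor the deformation problem [9].

### 2.2 BRST differential

Let $s=\delta+\gamma$ be the BRST differential and $Q=s+d$. The *degree* of a total form is its form degree plus its ghost number, and signs follow this degree. We assemble the variables into three total forms:

- $\tilde\omega=\lambda+\omega$, of degree 1, where $\lambda$ is now a ghost;
- $\tilde T_a$, of degree $D-3$, the sum of $T_a$ and its tower of ghosts;
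- $\Theta^a=\sum_{j=3}^D\Theta^a_{(j)}$, of degree 2, the sum of the antifields of that tower. The $j$-form $\Theta_{(j)}$ has antifield number $j-2$.

With a suitable normalization of the antifields,

$$Q\tilde\omega=R,\qquad Q\tilde T=\sigma(\lambda)+dT,\qquad Q\Theta=Rh. \tag{2.4}$$

There are also antifields $\omega^*$ and $\lambda^*$. The only component of $\Theta$ in their BRST variations is $\Theta_{(3)}$, which appears in $s\lambda^*$.

All cochains are polynomial in the variables and their derivatives, and have no explicit $x$-dependence. The Lorentz group is the connected one, so $\varepsilon$ is allowed. The *order* $n$ is the polynomial degree, and is shown as a subscript on algebras. For $n\geq1$ the descent equations identify $H^{D,g}(s|d)$ with $H^{D+g}(Q)$ [9].

The cohomology is also graded by the number $N$ of derivatives in the vertex, where $\omega$ counts as $\partial T$. At fixed $n$ and $N$ all spaces are finite-dimensional. Taking Lorentz invariants therefore commutes with taking cohomology.

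### 2.3 Strategy

First-order deformations are the Lorentz-invariant classes of $H^D(Q)$. We compare them with the deformations of the Pauli–Fierz theory. The kernel of the comparison map consists of Freedman–Townsend vertices. Its image is computed, modulo Weyl polynomials, by a transgression from a finitely generated algebra. Section 3 collects the results needed for these two steps.

## 3 Cohomological results

### 3.1 Cohomology of $\gamma$ and on-shell forms

Let $[W]$ denote the on-shell Weyl tensor and its derivatives. The $k$-th derivatives form the irreducible Lorentz tensor with rows of lengths $(k+2,2)$ [13]. The Weyl two-form $W^{ab}$ obeys $Wh=0$, $\sigma(W)=0$ and $dW=0$.

We use four differential algebras. Each contains $h$ and $[W]$, on which $Q=d$.

| Algebra | Further generators | Differential |
|---|---|---|
| $\mathcal W$ | none | |
| $\mathcal U$ | $\omega^{ab}$ (degree 1) | $Q\omega=W$ |
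| $\mathcal M$ | $\omega^{ab}$ and $C_a$ (degree $D-3$) | $Q\omega=W,\ QC=\sigma(\omega)$ |
| $\mathcal P$ | $\omega^{ab}$ and $e^a$ (degree 1) | $Q\omega=W,\ Qe=\omega h$ |

These are the unfolded forms of the free equations [12, 13].

**Theorem 3.1.1.** *The cohomology $H(Q)$ of the dual graviton is $H(\mathcal M)$, and that of the Pauli–Fierz theory is $H(\mathcal P)$. This remains true after dividing by all forms of form degree $\ge q$, for any $q$.*

*Proof.* Since $\delta$ is a resolution, we may set the antifields to zero and impose (2.3). The assignment $\omega\mapsto\tilde\omega$, $C\mapsto\tilde T$ then embeds $\mathcal M$ in the on-shell total forms, compatibly with $Q$.

Consider the on-shell cohomology of $\gamma$. The jets of the $T$-tower form contractible pairs, except for the undifferentiated last ghost and the jets of $dT$. The latter are expressed through $\omega$ by (2.3). The symmetrized derivatives of $\omega$ pair with the derivatives of $\lambda$. The jets of $R$ are subject to $dR=0$, $Rh=0$ and $\sigma(R)=0$, and so reduce to $[W]$.

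Hence $H(\gamma)$ is generated by $[W]$, $\lambda$ and the last ghost, in agreement with [2, Theorem 4.1]. The embedding is therefore an isomorphism on the cohomology in each form degree. The filtration by form degree is finite, which gives both claims.

The Pauli–Fierz case is the same. There $H(\gamma)$ is generated on shell by $[W]$, the ghost and its curl [14]. ∎

### 3.2 Characteristic cohomology

Set $\kappa_0=0$, $\kappa_1=D-2$, $\kappa_2=D-1$, and $\kappa_n=D$ for $n\ge3$.

**Theorem 3.2.1.** *$H^k(\mathcal P_n)=0$ for $k<\kappa_n$. The same holds for a collection of fields.*

*Proof.* The cases $n=0,1$ are immediate, since Pauli–Fierz variables have ghost number at least $-2$. Let $n\ge2$. It suffices to treat functionals linear in each of $n$ distinct copies of the field, because the other cases are direct summands.

After complexification, these functionals form a bounded complex $F$ of finitely generated free modules over the polynomial ring

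$$B=\mathbb C[p_1,\dots,p_n]\big/\big(\textstyle\sum_i p_i\big).$$

The fibre of $F$ at a point is the tensor product of the one-field complexes at the momenta $p_i$. The one-field complex is exact if $p^2\ne0$. If $p$ is null and non-zero, its cohomology lies in ghost numbers $-1$ and $0$. If $p=0$, it lies in ghost numbers $\ge-2$.

So the fibre has cohomology only where all momenta are null. On the stratum where $a$ momenta vanish and $b=n-a$ do not, this cohomology has ghost number $\ge-(2a+b)$.

Let $-j$ be the lowest ghost number with $H^{-j}(F)\neq0$. Let $\mathfrak p$ be an associated prime of this module, of codimension $c$. Localize at $\mathfrak p$ and tensor with the Koszul resolution of the residue field. The lowest cohomology of the result is the socle of $H^{-j}(F)_{\mathfrak p}$. It is non-zero and has ghost number $-j-c$. The generic point of $\mathfrak p$ therefore lies in one of the strata, and

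$$j\le 2a+b-c,\qquad c\ge\text{codimension of the stratum}.$$

The ambient dimension is $(n-1)D$. There are four cases.

- If $b=0$, then $c=(n-1)D$, so $j<0$.
- If $b=1$, the stratum is empty.
- If $b=2$, the stratum has dimension $D-1$. Then $c\ge aD+1$ and $j\le1-a(D-2)$.
- If $b\ge3$, the total momentum is a submersion on the product of punctured cones, except where all $p_i$ are collinear. The collinear part of the stratum has dimension $D+b-3\le b(D-1)-D$. The whole stratum thus has dimension at most $b(D-1)-D$. Then $c\ge aD+b$ and $j\le0$.

Hence $j\le0$ for $n\ge3$, and $j\le1$ for $n=2$. ∎

**Comment.** For $n=2$ and $j=1$, the proof forces $a=0$ and $c=1$. The light cone is thus the only associated prime of $H^{-1}(F)$. A bilinear current that is trivial near every non-zero null momentum is trivial.

### 3.3 Currents in the adjoint representation

**Theorem 3.3.1.** *For one field and $n\ge2$, every Lorentz-covariant cocycle $J_{ab}=-J_{ba}$ of degree $D-1$ in $\mathcal P_n$ is exact.*

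*Proof.* For $n\ge3$ this follows from Theorem 3.2.1, so let $n=2$.

Near a non-zero null momentum, the light-cone reduction turns the one-field complex into $E\xrightarrow{\,p^2\,}E$, up to contractible pairs. Here $E$ is the space of transverse traceless polarizations. A bilinear current is then determined locally by the matrix $q(p)\in\operatorname{End}E$ through which the associated symmetry acts on plane waves. Invariance of the action requires

$$q(-p)^{T}=-q(p). \tag{3.1}$$

By the comment above, it suffices to show that $q_{ab}(p)=0$.

The null rotations that fix $p$ act trivially on $E$. Covariance therefore makes $q_{ab}(p)$ invariant under them as a bivector. This forces $q_{ab}=p_{[a}v_{b]}$, where $v$ is a transverse vector with values in $\operatorname{End}E$, covariant under $SO(D-2)$.

Such a $v$ is an invariant tensor with five indices and two symmetric pairs. It exists only if $D-2=3$, and is then unique up to a factor. In that case $q_{ab}\propto\varepsilon_{abcde}\,p^cM^{de}$, where the $M^{de}$ are the antisymmetric spin matrices. This expression obeys $q(-p)^T=+q(p)$, so (3.1) makes it vanish. ∎

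### 3.4 Invariant polynomials

Let $\mathcal G$ be freely generated by $h^a$ and by variables $r^{ab}=-r^{ba}$ and $\theta^a$ of degree 2, with

$$Qr=0,\qquad Q\theta=rh .$$

A *Pontryagin polynomial* is a polynomial in the traces $\operatorname{tr}r^{2j}$.

**Theorem 3.4.1.** *The Lorentz-invariant cohomology of $\mathcal G$ in degree $\le D+1$ is the direct sum of the Pontryagin polynomials, the span of the Euler forms $\varepsilon\,r^kh^{D-2k}$ (degree $D$), and the span of the forms $\langle r^k;\theta\rangle$ (degree $D+1$).*

*Proof.* The degree of a monomial equals its number of vector indices plus its number of $\theta$'s. By the first fundamental theorem of invariant theory [15], the invariants split into those with no $\varepsilon$ and those with one $\varepsilon$.

Consider first those with no $\varepsilon$. Up to degree $D+2$ there are at most $2D$ indices. By the second fundamental theorem [15], the invariants are then freely generated by the non-vanishing connected contractions

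$$\operatorname{tr}r^{2j},\qquad h\,r^{2j+1}h,\qquad\theta\,r^jh,\qquad\theta\,r^{2j}\theta .$$

One has $Q(\theta r^{2j}h)=-h\,r^{2j+1}h$ and $Q(\theta r^{2j}\theta)=2\,\theta r^{2j+1}h$. All generators except the traces therefore form contractible pairs.

An invariant with one $\varepsilon$ has $D,D+2,\dots$ indices. In degree $\le D+1$ this leaves only the two families in the statement. The first is closed because it contains no $\theta$, and the second is closed by (2.1). Neither is exact, since there is no such invariant below degree $D$. ∎

## 4 First-order deformations

### 4.1 The vertices

Put $\tau=\omega h$. We consider four families of $D$-forms.

| Type | Lagrangian | Range | Order $n$ | Derivatives $N$ |
|---|---|---|---|---|
| Weyl | $w([W])\,d^Dx$ | all $D$ | $\ge3$ | $\ge2n$ |
| Lovelock | $L_k=\frac1{k+1}\langle\omega,R^{k-1};\tau\rangle$ | $2\le k\le\frac{D-1}2$ | $k+1$ | $2k$ |
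| Chern–Simons | $\omega^{ab}\,\partial P/\partial R^{ab}$ | $D=4m-1$ | $2m$ | $D$ |
| Freedman–Townsend | $\Phi=(\tau^a\tau_a)^m(\tau^bh_b)^l$ | $D=4m+3l$, $l\in\{0,1\}$ | $2m+l$ | $n$ |

Here $w$ is a Lorentz scalar built from the Weyl part of $R$, and $P(R)$ is a Pontryagin polynomial of form degree $D+1$. The last family is named after its $p$-form analogue [16].

Each Lagrangian extends to a $Q$-cocycle.

- A Weyl polynomial is already a cocycle.
- The form $\tilde\omega\cdot\partial P/\partial R$ is closed, because $P(R)$ has form degree $D+1$.
- The form $t=\tilde\omega h-\Theta$ is closed by (2.4), and hence so is $\Phi(t)$.
- For $L_k$, equations (2.1) and (2.4) give

$$\Lambda_k=\tfrac1{k+1}\big\langle\tilde\omega,R^{k-1};\,\tilde\omega h-(k+1)\Theta\big\rangle,\qquad Q\Lambda_k=-\langle R^k;\Theta\rangle=0 . \tag{4.1}$$

The last expression vanishes because its form degree is at least $D+2$.

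For a linear combination $L$ of these Lagrangians, let $S[L]$ be the integral of the corresponding cocycle.

The form $\Phi$ is not identically zero. Indeed, $\omega h$ is an arbitrary vector-valued two-form. Take $\tau^1$ to be a symplectic form in $4m$ of the coordinates. If $l=1$, take also $\tau^2$ such that $\tau^2h_2$ is a volume form in the remaining three. With the other components zero, $\Phi\neq0$.

**Theorem 4.1.1.** *For $D\ge5$, the Poincaré-invariant group $H^{D,0}(s|d)$, modulo constants, is the direct sum of the four families. The Lovelock, Chern–Simons and Freedman–Townsend classes are linearly independent modulo Weyl polynomials. A Weyl polynomial is trivial exactly when it is on shell a sum of a divergence of a gauge-invariant current and of Pontryagin and Euler forms.*

The rest of this section proves the theorem. By Theorem 3.1.1 we may work in $\mathcal M$, where $\Theta=0$ and $R=W$.

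### 4.2 Orders one and two

There is no Lorentz invariant of degree $D$ and order one.

In order two, terms of type $\omega[W]$ and $C[W]$ are absent. Writing $V$ for the vector representation, neither $\Lambda^2V\otimes V$ nor $V\otimes\Lambda^3V$ contains a tensor of type $(k+2,2)$. Terms of type $CC$ require $D\le6$. They have three indices if $D=5$, and $C^aC_a=0$ if $D=6$.

The remaining invariants are all exact.

- The term $\partial^kW\cdot\partial^kW\,d^Dx$ is a divergence for $k\ge1$, since $\Box W=0$. For $k=0$ it is proportional to $Q(\varepsilon\,\omega Wh^{D-4})$.
- The adjoint representation occurs once in its own exterior square, so there is one term of type $\omega\omega$. It is $\langle\omega;\omega h\rangle=Q(\tau^aC_a)$.
- A term of type $C\omega$ has five indices and requires $D=5$. It is $C^a\sigma_a(\omega)=\frac12Q(C^aC_a)$.

From now on $n\ge3$.

### 4.3 Comparison with the Pauli–Fierz theory

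Adjoin $r$ and $\theta$ to $\mathcal P$. Call the result $\mathcal A$, with differential

$$\hat Q\omega=W+r,\qquad\hat Qe=\omega h-\theta,\qquad\hat Qr=0,\qquad\hat Q\theta=rh . \tag{4.2}$$

The variables $(\omega,\hat Q\omega)$ and $(e,\hat Qe)$ are contractible pairs, so $H(\mathcal A)=H(\mathcal W)$.

Setting $r=0$ gives an algebra $\mathcal B$. There only $(e,\hat Qe)$ is contractible, so $H(\mathcal B)=H(\mathcal U)$, with $\theta$ cohomologous to $\tau$. Setting also $\theta=0$ gives back $\mathcal P$.

Filter $\mathcal A_n$ and $\mathcal B_n$ by the polynomial degree $j$ in $(r,\theta)$, and then by the number of $r$'s. The quotients are sums of copies of $\mathcal P_{n-j}$, shifted in degree by $2j$. By Theorem 3.2.1 they have no cohomology below degree $2j+\kappa_{n-j}$. For $n\ge3$,

$$2+\kappa_{n-1}\ge D+1,\qquad 2j+\kappa_{n-j}\ge D+2\quad(2\le j<n). \tag{4.3}$$

**Removal of $C$.** Applied in any order, the filtration of $\mathcal B$ shows that $\mathcal U_1$ has no cohomology below degree 2. It also shows that $\mathcal U_m$ has none below degree 4 when $m\ge2$.

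Now filter $\mathcal M_n/\mathcal U_n$ by the number $i\geq1$ of $C$'s. The cohomology of the corresponding quotient starts in degree at least

- $(D-3)+4$, if $i=1$;
- $2(D-3)+2$, if $2\le i<n$;
- $3(D-3)$, if $i=n$.

All three exceed $D$ when $D\ge5$. Hence

$$H^D(\mathcal M_n)=H^D(\mathcal U_n). \tag{4.4}$$

**The kernel of the comparison.** By (4.3), the degree-$D$ cohomology of the ideal $(\theta)\subset\mathcal B_n$ consists of the polynomials in $\theta$ and $h$ alone. Also $H^{D-1}(\mathcal P_n)=0$. We obtain the exact sequence

$$0\to\{\text{polynomials in }\tau,h\text{ of order }n\text{ and degree }D\}\to H^D(\mathcal U_n)\to H^D(\mathcal P_n). \tag{4.5}$$

A Lorentz invariant in the first space cannot contain $\varepsilon$, which would require degree at least $D+n$. It is thus a polynomial in $\tau^a\tau_a$ and in the odd element $\tau^ah_a$. This gives exactly $\Phi$.

### 4.4 The image of the comparison

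Let $I\subset\mathcal A$ be the ideal generated by $r$ and $\theta$. It gives the exact sequence

$$H^D(I_n)\to H^D(\mathcal W_n)\to H^D(\mathcal P_n)\xrightarrow{\ \Delta\ }H^{D+1}(I_n),\qquad\Delta[X]=[\hat QX]. \tag{4.6}$$

The terms with $j=n$ form the subcomplex $\mathcal G_n$. From (4.3) we get three facts:

(a) $H^D(I_n)=H^D(\mathcal G_n)$;

(b) $H^{D+1}(\mathcal G_n)\to H^{D+1}(I_n)$ is injective;

(c) every cocycle of degree $D+1$ in $(I^2)_n$ is cohomologous in $I$ to an element of $\mathcal G_n$.

Let $X\in\mathcal U_n$ be an invariant cocycle of degree $D$. Since $X$ does not contain $e$,

$$\hat QX=r^{ab}J_{ab},\qquad J_{ab}=\partial X/\partial\omega^{ab} .$$

The current $J_{ab}$ is a covariant cocycle of degree $D-1$ in $\mathcal P_{n-1}$. By Theorem 3.3.1, $J_{ab}=QK_{ab}$ with $K_{ab}$ covariant. Then $\hat Q(X-r^{ab}K_{ab})$ lies in $I^2$.

By (c), $\Delta[X]$ is represented by an invariant cocycle $c\in\mathcal G_n$. By Theorem 3.4.1, we may take $c$ to be a combination of a Pontryagin polynomial and $\langle r^{n-1};\theta\rangle$.

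We now show that every such $c$ arises from the table. Write $c_r$ and $c_\theta$ for the derivatives of $c$. Differentiating $Qc=0$ gives

$$Qc_\theta=0,\qquad(\omega h)\cdot c_\theta+\omega\cdot Qc_r=0 .$$

Put $r_u=(1-u)r-uW$ and $\theta_u=(1-u)\theta$. These satisfy $\hat Qr_u=0$ and $\hat Q\theta_u=r_uh$. Evaluating the derivatives of $c$ at $(r_u,\theta_u)$, we find

$$\hat Q\,(\omega\cdot c_r-e\cdot c_\theta)=(W+r)\cdot c_r+\theta\cdot c_\theta=-\frac{d}{du}\,c(r_u,\theta_u).$$

Integrate from $u=0$ to $u=1$. The end term $c(-W,0)$ vanishes, since it has form degree $D+1$. Setting $r=\theta=0$ in the primitive gives

$$\Delta[X_c]=[c],\qquad X_c=\frac{(-1)^{n-1}}{n}\,(\omega\cdot c_r-e\cdot c_\theta)\Big|_{r=W,\ \theta=0}. \tag{4.7}$$

If $c$ is a Pontryagin polynomial, $X_c$ is a non-zero multiple of the Chern–Simons vertex. If $c=\langle r^k;\theta\rangle$, it is a non-zero multiple of $\langle W^k;e\rangle$, the Lovelock vertex of the Pauli–Fierz theory [14, 17]. The latter is cohomologous in $\mathcal P$ to $(k+1)L_k$, because

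$$Q\langle\omega,W^{k-1};e\rangle=\langle W^k;e\rangle-\langle\omega,W^{k-1};\omega h\rangle .$$

After subtracting Lovelock and Chern–Simons vertices from $X$, we therefore have $\Delta[X]=0$. By (4.6), $X$ is then equivalent in $\mathcal P$ to a Weyl polynomial. By (4.5), the difference is a multiple of $\Phi$. This proves that the list is complete.

For independence, suppose that a combination of the four families is trivial. Applying $\Delta$ and using (b) and Theorem 3.4.1, its Lovelock and Chern–Simons coefficients vanish.

The Weyl polynomial is then trivial in $\mathcal P$. By (4.6), (a) and Theorem 3.4.1, it is equivalent in $\mathcal W$ to a sum of Pontryagin and Euler forms. These are exact in $\mathcal U$, since $W=Q\omega$. Finally, the coefficient of $\Phi$ vanishes by (4.5). This completes the proof of Theorem 4.1.1. ∎

## 5 Rigidity of the gauge structure

Expand a cocycle in antifield number as $a=a_0+a_1+a_2+\cdots$. As in [1], a class leaves the gauge algebra undeformed if it has a representative $a_0+a_1$. It leaves the gauge transformations undeformed if it has a representative $a_0$. The linear maps between (2.2) and the $(D-3,1)$ formulation preserve the antifield number, so either formulation can be used.

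### 5.1 The gauge algebra

**Theorem 5.1.1.** *A class leaves the gauge algebra undeformed if and only if its Freedman–Townsend component vanishes. The algebra is therefore rigid if and only if $D\equiv1,2\pmod4$.*

*Proof.* The Weyl and Chern–Simons cocycles contain no antifield. In (4.1), only $\Theta_{(3)}$ contributes in form degree $D$. This proves sufficiency.

For necessity it is enough to show that $S[\Phi]=\int(a_0+a_1)+sY$ is impossible for a local functional $Y$.

For any functional $F$, vary only the $\Theta_{(j)}$ with $j\ge4$, and write the variation as $\int\delta\Theta^a\,F_a$. The total form $F_a$ has form degree at most $D-4$. These antifields enter $s$ only through $s\Theta_{(j+1)}=-d\Theta_{(j)}$. Integration by parts therefore gives $(sY)_a=QY_a$, modulo forms of form degree $\ge D-3$.

Apply this to the supposed equality, in which $a_0+a_1$ does not contribute. It follows that $\partial\Phi/\partial t^a$ is $Q$-exact modulo form degree $\ge D-3$. By Theorem 3.1.1, $\partial\Phi/\partial\tau^a$ is exact in the same truncation of $\mathcal M$.

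Now set $[W]=0$ and $C=0$. This is a chain map to the truncated exterior algebra on $\omega$ and $h$, with zero differential, because $\sigma(\omega)$ contains $D-3$ factors $h$.

But $\partial\Phi/\partial\tau^a$ contains only $D-1-n\le D-4$ factors $h$, so it survives the truncation. It is non-zero because $\tau^a\,\partial\Phi/\partial\tau^a=n\Phi\ne0$. This is a contradiction. ∎

### 5.2 The gauge transformations

**Theorem 5.2.1.** *A class leaves the gauge transformations undeformed if and only if its Lovelock and Freedman–Townsend components vanish.*

*Proof.* Sufficiency is clear. Both $L_k$ and $\Phi$ have $N\le2n-2$. For necessity it is therefore enough to show that a non-trivial antifield-free vertex of order $n\ge3$ has $N\ge2n-1$.

Work off shell with the $(D-3,1)$ field, so that $dT=\sigma(\omega)$ and $\sigma(R)=0$ hold identically. By [2, Theorem 4.1], the antifield-free $H(\gamma)$ is generated by $\lambda$, the last ghost and the jets $[R]$ of the curvature. As in Section 3.1, $H(\gamma+d)$ is then computed by the algebra $\mathcal O$ generated by $h,\omega,C,[R]$. There are no negative ghost numbers, so $H^k(\mathcal O_m)=0$ for $k<D$ and $m\ge1$.

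Adjoin $r$ and a vector $\eta_a$ of degree $D-2$, with

$$\hat Q\omega=R+r,\qquad\hat QC=\sigma(\omega)-\eta,\qquad\hat Q\eta=\sigma(r).$$

The extended algebra has the cohomology of the curvature polynomials, for which $N\ge2n$.

As in Section 4.4, the quotient of $H^D(\mathcal O_n)$ by curvature polynomials embeds in the degree-$(D+1)$ cohomology of the ideal $(r,\eta)$. Terms of this ideal that contain a generator of $\mathcal O$ other than $h$ contribute only from degree $D+2$. So do terms that contain $\eta$, since $n\ge3$. Only $r^nh^{D+1-2n}$ remains.

Assign weight $1$ to $\partial$, $-1$ to $h$, $0$ to the forms $\omega,R,r$, and $3-D$ to $C$ and $\eta$. Then $\hat Q$ preserves the weight, and a vertex has weight $N-D$. The remaining terms correspond to $N=2n-1$. ∎

## 6 All-order theorem

Let $\mathfrak L$ be a space of Lagrangians from the table that maps isomorphically onto $H^{D,0}(s|d)$. Let $S_0$ be the free solution of the master equation.

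**Theorem 6.1.** *For every $L(g)\in g\,\mathfrak L[[g]]$, the functional $S_0+S[L(g)]$ solves the master equation. Conversely, every local Poincaré-invariant formal deformation of $S_0$ can be brought to this form, up to a constant, by a local Poincaré-invariant formal canonical transformation.*

*Proof.* The functionals $S[L]$ are $s$-closed and depend only on $\omega$, $\lambda$ and $\Theta$. No two of these variables are conjugate, so $(S[L],S[L'])=0$. Brandt used the same observation for his examples [3]. This proves the first claim.

For the converse, suppose that $S=S_0+\sum_j g^jS_j$ has the required form below order $j$. The master equation at order $j$ reads

$$sS_j=-\tfrac12\sum_{i=1}^{j-1}(S_i,S_{j-i})=0 .$$

By Theorem 4.1.1, $S_j=S[L^{(j)}]+sY_j$ with $L^{(j)}\in\mathfrak L$ and $Y_j$ Poincaré-invariant. The canonical transformation generated by $\pm g^jY_j$ removes $sY_j$ and leaves the lower orders unchanged. The claim follows by induction. ∎

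The general interacting theory is therefore

$$L=\tfrac12\langle\omega;\omega h\rangle+(Rh)^aT_a+\sum_kg_kL_k+g_\Phi\Phi+\omega\cdot\frac{\partial P}{\partial R}+w([W])\,d^Dx . \tag{6.1}$$

Its exact gauge symmetries are $\delta\omega=d\lambda$ and

$$\delta T_c=d\xi_c+\sigma_c(\lambda)+\sum_kg_k\,\varepsilon_{a_1b_1\dots a_kb_k\,c\,c_1\dots}\lambda^{a_1b_1}R^{a_2b_2}\cdots R^{a_kb_k}h^{c_1}\cdots+g_\Phi\,(\lambda h)^a\,\Phi_{ac}, \tag{6.2}$$

where subscripts on $\Phi$ denote derivatives with respect to $\tau$. This can be checked directly. Modulo exact forms, $\delta L_k=-\langle\lambda,R^{k-1};Rh\rangle$ by (2.1), and $\delta\Phi=-(Rh)^c(\lambda h)^a\Phi_{ac}$. Both are cancelled by the variation of $(Rh)^aT_a$.

With $u=\lambda_1h$ and $v=\lambda_2h$, the commutator is

$$[\delta_1,\delta_2]T_c=g_\Phi\Big(d\big(u^av^b\Phi_{abc}\big)-u^av^b(Rh)^d\,\Phi_{abcd}\Big).$$

It is a $\xi$-transformation plus a term that vanishes on shell. For $g_\Phi=0$ the algebra is abelian to all orders.

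The field $\omega$ can be eliminated from (6.1) order by order in the couplings. This gives an action for the $(D-3,1)$ field that is local at each order.

## 7 Comments and conclusions

Under the sole assumptions of locality and Poincaré invariance, every formal deformation of the dual graviton is equivalent to (6.1). In particular:

- every non-trivial vertex has at least four derivatives, except for $(\tau^a\tau_a)(\tau^bh_b)$ in $D=7$, which has three;
- the Einstein vertex has no local counterpart, whereas all the higher Lovelock vertices do;
- apart from Weyl polynomials, there is one coupling in $D=5$ and $D=6$, and there are five in $D=7$ and eight in $D=11$.

The first item contains the two-derivative no-go theorem of [1] for the dual graviton. In $D=5$, the vertex $L_2$ is of the same type as the four-derivative vertices of [3], and we do not claim its existence as new. What is new in that dimension is that it is the only vertex besides Weyl polynomials.

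**Explicit dependence on the coordinates.** Theorem 5.1.1 and the $D=7$ vertex contradict the theorem of [2] if redefinitions are required to be translation-invariant. The conflict disappears if they may depend on $x$. Indeed,

$$t=Rx-\Theta-Q(\tilde\omega x),$$

so $\Phi$ is then equivalent to the strictly gauge-invariant, but $x$-dependent, vertex $\Phi(Rx)$. For $l=1$ it even becomes trivial, since $t^ah_a=Q(t^ax_a)$.

In [1] the characteristic cohomology is computed with $x$-dependent coboundaries, and translation invariance is imposed on the representatives afterwards. This discards the $x$-independent cocycles $t^ah^{b_1}\cdots h^{b_j}$, whose primitives contain $x$. The analogous effect is known for $p$-forms [18].

**Several fields.** The same point affects the extension to collections of fields stated in [1], already in $D=5$. Take three fields and a totally antisymmetric $f_{ABC}$, and consider

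$$f_{ABC}\,\tau^A_a\,\omega^{B\,ab}\,\tau^C_b,\qquad f_{ABC}\,(h_a\omega^{A\,ab}h_b)\operatorname{tr}(\omega^B\omega^C).$$

These are independent elements of $\mathcal U_3$, corresponding to the matrix polynomials $A^3$ and $A\operatorname{tr}A^2$. Their $Q$-variations are invariants in $S^2(\Lambda^2V)\otimes(2,2)\otimes V$. For $SO(5)$,

$$S^2(\Lambda^2V)=(2,2)\oplus(2,0)\oplus(1,0)\oplus(0,0),\qquad(2,2)\otimes V=(3,2)\oplus(2,2)\oplus(2,1),$$

so there is only one such invariant. A non-zero combination of the two forms is therefore closed.

This combination is not exact in $\mathcal U$, where every exact element contains $[W]$. The proof of (4.4) holds for collections, so it is a non-trivial vertex with three derivatives. A cubic vertex of the form $a_0+a_1$ needs at least four derivatives, by the counting in [1, Section 5] and in Section 5.2. Hence this vertex deforms the gauge algebra. It is the dual counterpart of the five-dimensional multi-graviton vertex of Boulanger and Gualtieri [19].

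We have not studied this last vertex at second order, nor classified the deformations of collections of fields. All our deformations are formal power series, and we make no claim about their dynamics at finite coupling.
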